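\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{assumption}{Tangency assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short derivation of the arctic curves of bounded lecture hall tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel, Keating and Nicoletti computed the arctic curve of large bounded
lecture hall tableaux by the tangent method, with a separate saddle point
analysis for each of six kinds of arcs. We obtain all the arcs at once by
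comparing two consecutive terms of a sum. The key is the partial fraction
expansion of one rational function. We then combine the same expansion with
Gronwall's inequality to get the limit shape, and to show without the tangent
method that the curve separates the liquid region from the frozen ones.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Lecture hall tableaux come from the work of Corteel and Kim on orthogonal
polynomials \cite{CK}, and the bounded ones were counted in \cite{CK2}. Fix a
positive integer $t$ and a partition $\lambda=(\lambda_1,\ldots,\lambda_n)$,
zero parts being allowed. A lecture hall tableau of shape $\lambda$ bounded by
$t$ puts an integer $T_{i,j}\ge0$ in each cell, in such a way that the ratios
$T_{i,j}/(n-i+j)$
\begin{enumerate}
\item are smaller than $t$,
\item weakly decrease along rows,
\item strictly decrease down columns.
\end{enumerate}
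Such a tableau is drawn as a system of $n$ non-intersecting paths that end in
the columns $a_i=\lambda_i+n-i$. A large uniformly random system has frozen
regions, which are empty or fully packed, and a liquid region. The boundary
between them is the arctic curve.

We let $n\to\infty$ with $t/n\to\tau>0$ and $a_i=\lfloor n\alpha(i/n)\rfloor$,
and we divide all lengths by $n$. The profile $\alpha:[0,1]\to[0,k]$ is any
function, continuous from at least one side at each point, such that
$\alpha(u)+u$ is non-increasing. We leave out $\alpha(u)=1-u$, which gives the
empty shape. Two examples to keep in mind are
\begin{itemize}
\item the square, with $\alpha(u)=2-u$;
\item the staircase, with $\alpha(u)=2-2u$.
\end{itemize}
The image of Lebesgue measure under $\alpha$ has a density $\rho\le1$ on
$[0,\infty)$. By convention we set $\rho=1$ on $(-\infty,0)$. A \emph{gap} is a
maximal open interval on which $\rho=0$ almost everywhere, and a \emph{block}
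is one on which $\rho=1$ almost everywhere. For $z$ in the upper half-plane
$\HH$ put
\[
I(z)=\exp\left(-\int_0^1\frac{du}{z-\alpha(u)}\right),\qquad F(z)=zI(z).
\]
On gaps and blocks these functions are defined by analytic continuation. Our
first aim is a short proof of the main theorem of Corteel, Keating and
Nicoletti.

\begin{thm}[{\cite[Theorem 1.1]{CKN}}]\label{thm:main}
Under the tangency assumption, recalled in Section \ref{tangent}, the arctic
curve is given by
\begin{equation}\label{eq:curve}
\begin{split}
X(x)&=\frac{x^2I'(x)}{I(x)+xI'(x)}=x-\frac{F(x)}{F'(x)},\\
Y(x)&=\frac{\tau}{I(x)+xI'(x)}=\frac{\tau}{F'(x)},
\end{split}
\end{equation}
where $x$ runs through the gaps and the blocks.
\end{thm}

This covers every range of $x$ in \cite[Section 4]{CKN}, the ends of the ranges
being reached by continuity. The existence of an arctic curve is part of the
tangency assumption. Our second aim is to prove the arctic curve phenomenon,
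and \eqref{eq:curve}, without that assumption. Call $\alpha$ \emph{regular} if
it has finitely many pieces, each $C^1$ up to its endpoints, and on each closed
piece either $\alpha'\equiv-1$ or $\alpha'<-1$. Piecewise linear profiles, and
so all the examples of \cite{CKN}, are regular.

\begin{thm}\label{thm:shape}
For every profile there are a function $\rho(X,Y)$ on the strip
$S=\R\times(0,\tau)$ and an open set $\cL\subset S$ with the following
properties.
\begin{enumerate}
\item If $s/n\to Y\in(0,\tau)$ and $X\ge0$, the proportion of the paths that
cross height $s$ to the left of $nX$ converges in probability to
$\int_0^X\rho(v,Y)\,dv$.
\item We have $0<\rho(X,Y)<1$ on $\cL$, and $\rho(X,Y)\in\{0,1\}$ on
$S\setminus\cL$.
\item Through \eqref{eq:curve}, each gap gives an arc of $\partial\cL$ that
borders a region of density $0$, and each block gives one that borders a region
of density $1$. If $\alpha$ is regular, the boundary of $\cL$ in $S$ is exactly
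the closure in $S$ of these arcs.
\end{enumerate}
\end{thm}

The tangent method is due to Colomo and Sportiello \cite{CS}. On the square
lattice, Di Francesco and Guitter \cite{DG} applied it to arbitrary profiles,
and Debin and Ruelle \cite{DR} to freezing boundaries. The proof in \cite{CKN}
follows these papers. It treats in turn the first and last paths, the first and
last dual paths, and two kinds of freezing boundaries. Each case needs
Stirling's formula, an action and its critical point, and two of them also need
a branch of the logarithm or a principal value. We start from the same sums,
but we never estimate their terms. The ratio of two consecutive terms is
monotone and is read off from a residue, and this locates the dominant terms in
every case.

The limit shape in Theorem \ref{thm:shape} is known, and our contribution is
the proof. Li, Keating and Prause \cite{LKP} obtained it from Schur generating
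functions, asymptotics of Schur polynomials and moment formulas, and related
the frozen boundary to multiple roots of the resulting equation. They also
treat weights and fluctuations, which we do not. By
\cite[Proposition 1.2]{CK2}, a horizontal slice of the model has the law of a
level set of a Poissonized standard Young tableau. For those the limit shape
goes back to Biane \cite{B2}. For dilations of a fixed diagram, Borga,
Boutillier, F\'eray and M\'eliot \cite{BBFM} found the liquid region and its
boundary by asymptotic analysis of a determinantal process, and they report
parallel work of Prause by a variational method. We use none of these results.

We do borrow three ideas. The rational function of Section \ref{combi} is
Kerov's \cite{K1,K2}, and its residues are, up to normalization, his
cotransition probabilities. Following such a transform along the
characteristics of a Burgers equation is the method of Huang \cite{H} for
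non-intersecting Poisson walks, and has its origin in work on Dyson's Brownian
motion such as \cite{RS}. Lemma \ref{lem:homeo} adapts an argument of Biane
\cite{B1} on free convolution. What we need from these ideas is proved below.
Apart from textbook analysis, we quote only the encoding of tableaux by paths
and the Lindstr\"om--Gessel--Viennot lemma.

Section \ref{combi} contains the exact formulas. Theorem \ref{thm:main} is
proved in Section \ref{tangent} and Theorem \ref{thm:shape} in Section
\ref{shape}. These two sections can be read independently. Section
\ref{conclu} says what is left open.

\section{Combinatorics and counting}\label{combi}

\subsection{Paths and dual paths}

The lecture hall graph has the vertices $(i,h+j/(i+1))$, for integers
$0\le j\le i$ and $0\le h<t$. From such a vertex a path may step down to the
next vertex of column $i$, or right to $(i+1,h+j/(i+2))$. Tableaux of shape
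$\lambda$ bounded by $t$ are in bijection with systems of $n$ vertex-disjoint
paths, the $i$th of which goes from the top of column $n-i$ to $(a_i,0)$
\cite[Section 2]{CK2}. The same picture is described by the dual paths
\cite[Section 2.2]{CKN}, which start from the empty columns of the bottom
boundary. They step up, or right to $(i+1,h+(j+1)/(i+2))$.

Consider a path that crosses the layer with a given value of $h$, from column
$b$ to column $a$. It is determined by the labels $j$ of its right steps, which
satisfy $b\ge j_1\ge\cdots\ge j_{a-b}\ge0$. For a dual path the condition is
$0\le j_1<\cdots<j_{a-b}<a$. In both cases there are $\binom ab$ choices. By
the binomial theorem there are $\binom ab s^{a-b}$ ways to cross $s$ layers.

For a set $B=\{b_1>\cdots>b_\ell\}$ of non-negative integers, write
\[
\Delta(B)=\prod_{i<j}(b_i-b_j),\qquad N(B)=\sum_i b_i-\binom\ell2 .
\]
Let $A=\{a_1,\ldots,a_n\}$. By the Lindstr\"om--Gessel--Viennot lemma
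\cite{GV}, the number of systems of $n$ non-intersecting paths that cross $s$
layers from the columns $B$ to the columns $A$ is
\[
D_s(A,B)=\det\left(\binom{a_i}{b_j}s^{a_i-b_j}\right)_{1\le i,j\le n}.
\]
For $B=\{0,\ldots,n-1\}$ this reduces to a Vandermonde determinant. We recover
the number of tableaux found in \cite{CK2}:
\begin{equation}\label{eq:Z}
Z_t(A)=\frac{t^{N(A)}\Delta(A)}{0!\,1!\cdots(n-1)!}.
\end{equation}

\subsection{A rational function}

For $b\in B$, let $B^b$ be the set $B$ with $b$ replaced by $b-1$. Put
\[
f_B(z)=z\prod_{b\in B}\frac{z-b-1}{z-b},\qquad
r_B(b)=b\prod_{c\in B\setminus\{b\}}\frac{b-c-1}{b-c}.
\]
If $b=0$ or $b-1\in B$, then $r_B(b)=0$ and $B^b$ will play no role. Otherwise
\eqref{eq:Z} gives
\begin{equation}\label{eq:ratio}
r_B(b)=b\,\frac{\Delta(B^b)}{\Delta(B)}=tb\,\frac{Z_t(B^b)}{Z_t(B)}>0 .
\end{equation}

\begin{lem}\label{lem:pf}
If $B$ has $\ell$ elements, then
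\[
f_B(z)=z-\ell-\sum_{b\in B}\frac{r_B(b)}{z-b}
\qquad\text{and}\qquad\sum_{b\in B}r_B(b)=N(B).
\]
In particular $f_B$ increases on any real interval that contains no pole.
\end{lem}

\begin{proof}
The poles of $f_B$ are simple, and the residue at $b$ is $-r_B(b)$. Multiplying
the expansions $1-z^{-1}-bz^{-2}-\cdots$ of the factors gives
$f_B(z)=z-\ell-N(B)/z+O(z^{-2})$ at infinity.
\end{proof}

We now rescale. Let $\cP$ be the set of measurable functions
$\varphi:\R\to[0,1]$, up to null sets, that equal $1$ on $(-\infty,0)$ and $0$
on $(k+1,\infty)$. With weak convergence, $\cP$ is compact and metrizable. The
function
\[
F_\varphi(z)=z\exp\left(-\int_0^\infty\frac{\varphi(v)\,dv}{z-v}\right)
\]
is continuous in $(\varphi,z)\in\cP\times\HH$, and $F_\rho=F$. Its argument is
a Poisson integral:
\begin{equation}\label{eq:poisson}
\arg F_\varphi(x+i\eta)=\int_\R\frac{\eta\,\varphi(v)\,dv}{(x-v)^2+\eta^2}
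\in(0,\pi).
\end{equation}
As $\eta\downarrow0$, the Poisson integral of a bounded function converges to
that function almost everywhere, and the Cauchy integral of an integrable
function has a finite limit almost everywhere \cite[Chapters I and III]{G}.
Hence
\begin{equation}\label{eq:inversion}
F_\varphi(x+i0)\ne0\quad\text{and}\quad
\arg F_\varphi(x+i0)=\pi\varphi(x)\qquad\text{for almost every }x.
\end{equation}
In particular $F_\varphi$ determines $\varphi$.

For $B\subset[0,kn]$ with $n$ elements, let $\rho_B\in\cP$ be the indicator
function of the set of $v$ such that $v<0$ or $\lfloor nv\rfloor\in B$. Write
$F_B$ for $F_{\rho_B}$. Integrating over each interval $[b/n,(b+1)/n)$ shows
that $F_B(z)=f_B(nz)/n$.

Since $\rho_A\to\rho$, we have $F_A\to F$ on $\HH$. By Lemma \ref{lem:pf}, the
positive measures on $[0,k]$ with mass $r_A(a)/n^2$ at each point $a/n$ have
bounded total mass and convergent Cauchy transforms. So they converge weakly to
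a measure $\nu$, and
\begin{equation}\label{eq:nu}
F(z)=z-1-\int\frac{d\nu(v)}{z-v},\qquad
\nu(\R)=\int_0^1(\alpha(u)+u-1)\,du>0 .
\end{equation}

Let $J$ be a gap or a block. For large $n$, the columns that fall in a given
compact part of $J$ are all outside $A$, or all in $A$. Thus $F_A$ has no pole
there. It follows that $\nu(J)=0$, that $F_A\to F$ locally uniformly on $J$,
and that $F$ is real with $F'>1$ on $J$. By \eqref{eq:poisson} and strict
monotonicity, $F>0$ on a gap and $F<0$ on a block.

\subsection{Horizontal slices}

For an integer $0<s<t$, the \emph{slice} at height $s$ is the set of columns in
which the paths step down from height $s$. It equals $B$ with probability
$Z_{t-s}(B)D_s(A,B)/Z_t(A)$. With $y=s/t$, this is
\[
P_y(B)=\frac{\Delta(B)}{\Delta(A)}(1-y)^{N(B)}D_y(A,B).
\]
We use this formula for all real $y\in[0,1)$. The weights vanish unless
$B\subset[0,kn]$. They are non-negative, since $D_y(A,B)$ is a power of $y$
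times $D_1(A,B)$. The measure $P_0$ is the unit mass at $A$. Write $\E_y$ for
summation against $P_y$, and $\delta_bg=g(y,B^b)-g(y,B)$.

\begin{lem}\label{lem:flow}
For any function $g(y,B)$ that is differentiable in $y$,
\[
\frac{d}{dy}\E_y\,g=\E_y\,\cD g,\qquad\text{where}\quad
\cD g=\partial_yg+\frac1{1-y}\sum_{b\in B}r_B(b)\,\delta_bg .
\]
In particular every $P_y$ is a probability measure.
\end{lem}

\begin{proof}
Differentiate $D_y(A,B)$ column by column, using
$\frac{d}{dy}\binom a{b-1}y^{a-b+1}=b\binom ab y^{a-b}$. Terms with two equal
columns vanish. What remains is the sum of $b\,D_y(A,C)$ over the pairs $(C,b)$
with $C^b=B$. Since $N(C)=N(B)+1$, equation \eqref{eq:ratio} gives
\begin{equation}\label{eq:forward}
(1-y)\frac{d}{dy}P_y(B)=\sum_{(C,b):\,C^b=B}r_C(b)P_y(C)-N(B)P_y(B).
\end{equation}
Multiply by $g$, sum over $B$, and use $N(B)=\sum_br_B(b)$. For the last claim
take $g=1$.
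\end{proof}

\begin{remark}\label{rem:pad}
Appending $p$ zero parts to a partition replaces $B$ by
$\{0,\ldots,p-1\}\cup(B+p)$, and so replaces $f_B(z)$ by $f_B(z-p)$. The
residues, which are the coefficients of the linear system \eqref{eq:forward},
do not change. So appending $p$ zero parts to $\lambda$ adds $p$ vertical paths
and shifts the law of every slice by $p$.
\end{remark}

\section{Tangent method}\label{tangent}

Fix a point $x$ of a gap or a block. As in \cite{CKN}, we reach $x\le0$ by
appending $\lfloor Mn\rfloor$ zero parts to $\lambda$, keeping $n$ as the unit
of length. By Remark \ref{rem:pad} this translates both the picture and $F$ by
$M$. So we may suppose that $x>0$.

For large $n$, the columns near $nx$ belong to a maximal run of empty columns,
or of occupied columns, of the bottom boundary. For a gap, choose a path that
ends next to this run. For a block, choose a dual path that starts next to it.
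The tangent method lets the chosen path meet the bottom boundary in any column
$m$ of the run, or in its original column, and extends it below the boundary to
a fixed point $(q,-s)$.

Let $C$ be the set $A$ with the original column removed (gap) or added (block).
The occupied columns are then $B_m=C\cup\{m\}$ for a gap, and
$B_m=C\setminus\{m\}$ for a block. The number of extended systems with a given
$m$ is
\[
W(m)=Z_t(B_m)\binom qm s^{q-m}\quad\text{(gap)},\qquad
W(m)=Z_t(B_m)\binom mq s^{m-q}\quad\text{(block)}.
\]
We take $m$ at random with probability proportional to $W(m)$. The hypothesis
of \cite{CKN} is the following.

\begin{assumption}
There is an arctic curve, and it is the envelope of the lines obtained as
follows. Whenever $(q/n,s/n)\to(\xi,\sigma)$ with $\sigma>0$ and $m/n\to x$ in
probability, draw the line through $(x,0)$ and $(\xi,-\sigma)$.
\end{assumption}

\begin{lem}\label{lem:exit}
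Choose $\sigma>0$ so that $\xi=x+\sigma F(x)/\tau$ is positive. If
$(q/n,s/n)\to(\xi,\sigma)$, then $m/n\to x$ in probability.
\end{lem}

\begin{proof}
The support of $W$ is an interval of integers. Let $m-1$ and $m$ belong to it.
For a gap, $B_{m-1}=(B_m)^m$ and $f_{B_m}(z)=f_C(z)\frac{z-m-1}{z-m}$. Taking
the residue at $m$ gives $r_{B_m}(m)=f_C(m)$. For a block, $B_m=(B_{m-1})^m$
and $f_{B_{m-1}}(z)=f_C(z)\frac{z-m+1}{z-m}$, which gives
$r_{B_{m-1}}(m)=-f_C(m)$. By \eqref{eq:ratio},
\[
\frac{W(m)}{W(m-1)}=\frac{t\,(q-m+1)}{s\,f_C(m)}\quad\text{(gap)},\qquad
\frac{W(m)}{W(m-1)}=\frac{-s\,f_C(m)}{t\,(m-q)}\quad\text{(block)}.
\]
The function $f_C$ has no pole in the range of these $m$, so it increases there
by Lemma \ref{lem:pf}. In both fractions the numerator is therefore positive
and decreasing, and the denominator is positive and increasing. Hence
$W(m)/W(m-1)$ decreases with $m$.

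Let $m/n\to x'$, with $x'$ close to $x$. The column in which $C$ and $A$ differ
is at distance of order $n$ from $m$, so $f_C(m)/n\to F(x')$. The ratio tends
to
\[
\left(\frac{\tau(\xi-x')}{\sigma F(x')}\right)^{\pm1},
\]
with the sign $+$ for a gap and $-$ for a block. This limit is strictly
decreasing in $x'$ and equals $1$ at $x'=x$. So for each small $\epsilon>0$
there is $c>0$ such that, for large $n$, the ratio is at least $1+c$ for all
$m\le n(x-\epsilon)$ and at most $1-c$ for all $m\ge n(x+\epsilon)$. Summing
two geometric series shows that $|m/n-x|>2\epsilon$ has exponentially small
probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:exit}, the line attached to $x$ is
\begin{equation}\label{eq:line}
X=x-\frac Y\tau F(x).
\end{equation}
On the envelope the derivative of the right side with respect to $x$ vanishes.
So $Y=\tau/F'(x)$ and $X=x-F(x)/F'(x)$, which is \eqref{eq:curve}.
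\end{proof}

\section{Limit shapes and arctic curves}\label{shape}

We now drop the tangency assumption. The idea is to follow the lines
\eqref{eq:line} with a complex number in place of $x$. Throughout this section
we use the coordinate $y=Y/\tau$, so that $S=\R\times(0,1)$.

\subsection{The limit of a slice}

\begin{prop}\label{prop:lln}
For each $y\in(0,1)$ there is a unique $\rho_y\in\cP$ such that
\begin{equation}\label{eq:char}
F_{\rho_y}\bigl(z-yF(z)\bigr)=(1-y)F(z)
\qquad\text{whenever $z$ and $z-yF(z)$ lie in $\HH$.}
\end{equation}
If $y_n\to y$ and $B$ has law $P_{y_n}$, then $\rho_B\to\rho_y$ in probability.
\end{prop}

\begin{proof}
Fix $z\in\HH$ and $y_0\in(0,1)$ with $z-y_0F(z)\in\HH$. For $0\le y\le y_0$ put
\[
w=z-yF(z),\qquad V(y,B)=\frac{F_B(w)}{1-y}-F(z).
\]
The point $w$ stays in a compact part of $\HH$, and $\sum_br_B(b)\le kn^2$. By
Lemma \ref{lem:pf}, the quantities $F_B=F_B(w)$, $F_B'=F_B'(w)$ and $V$ are
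bounded. Here and below, all bounds are uniform in $n$, $y$ and $B$. Replacing
$b$ by $b-1$ changes one factor of $f_B$, and
\[
F_{B^b}-F_B=\frac{F_B}{(nw-b)^2-1}=\frac{F_B}{(nw-b)^2}+O(n^{-4}).
\]
Differentiating the expansion in Lemma \ref{lem:pf} gives
$\sum_br_B(b)(nw-b)^{-2}=F_B'-1$. Therefore
\[
\cD V=\frac{F_B}{(1-y)^2}-\frac{F(z)F_B'}{1-y}
+\frac{F_B(F_B'-1)}{(1-y)^2}+O(n^{-2})
=\frac{F_B'}{1-y}\,V+O(n^{-2}).
\]
Since $\delta_bV=O(n^{-2})$, there is a constant $c$ such that
\[
\cD|V|^2=2\re\bigl(\overline V\,\cD V\bigr)
+\frac1{1-y}\sum_{b\in B}r_B(b)|\delta_bV|^2\le c\,(|V|^2+n^{-2}).
\]
Lemma \ref{lem:flow} and Gronwall's inequality now give
\begin{equation}\label{eq:gronwall}
\sup_{0\le y\le y_0}\E_y|V|^2\le e^{c}\bigl(|F_A(z)-F(z)|^2+n^{-2}\bigr)
\longrightarrow0 .
\end{equation}

Now fix $y$ and let $y_n\to y$. The points $z$ allowed in \eqref{eq:char} form
an open set, which is not empty because $F(z)=z+O(1)$ at infinity. For each of
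them \eqref{eq:gronwall} holds with some $y_0>y$. So any subsequential limit in
law of $\rho_B$ almost surely satisfies \eqref{eq:char} for a countable dense
set of $z$, and hence for all of them. Such limits exist since $\cP$ is
compact. Equation \eqref{eq:char} prescribes the analytic function $F_{\rho_y}$
on a non-empty open set, so it has at most one solution in $\cP$. Both claims
follow.
\end{proof}

\subsection{The liquid region}

To read off $\rho_y$ we must invert $z\mapsto z-yF(z)$. For $z$ in
$\overline\HH=\HH\cup\R$ let
\[
K(z)=1+\int\frac{d\nu(v)}{|z-v|^2}\in(1,\infty].
\]
Where $K(z)$ is finite, the integral in \eqref{eq:nu} converges absolutely and
defines $F(z)$, and
\begin{equation}\label{eq:im}
\im F(z)=K(z)\im z .
\end{equation}

\begin{lem}\label{lem:homeo}
The map $\Phi(z,y)=(z-yF(z),y)$ is a homeomorphism from
\[
\Gamma=\{(z,y)\in\overline\HH\times(0,1):\ yK(z)\le1\}
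\]
onto $\overline\HH\times(0,1)$.
\end{lem}

\begin{proof}
By \eqref{eq:im}, $\Phi$ maps $\Gamma$ into $\overline\HH\times(0,1)$. Let
$z_1\ne z_2$ be points of $\overline\HH$ where $K$ is finite. With
$p_j=1/(z_j-v)$, put
\[
Q=\frac{F(z_1)-F(z_2)}{z_1-z_2}=1+\int p_1p_2\,d\nu .
\]
We have $2|p_1p_2|\le|p_1|^2+|p_2|^2$. We also have
$2\re(p_1p_2)<|p_1|^2+|p_2|^2$, because $p_1\ne\overline{p_2}$. As $\nu\ne0$,
\[
2|Q|\le K(z_1)+K(z_2),\qquad 2\re Q<K(z_1)+K(z_2).
\]
The first inequality shows that $F(z)$, and with it $\Phi$, is continuous on
$\Gamma$. The second shows that $\Phi$ is injective, since
$\Phi(z_1,y)=\Phi(z_2,y)$ would mean $Q=1/y$. By Fatou's lemma $\Gamma$ is
closed in $\overline\HH\times(0,1)$, and $z-yF(z)=(1-y)z+O(1)$ at infinity. So
$\Phi$ is proper, and is therefore a closed map.

It remains to see that the image contains the dense set $\HH\times(0,1)$. By
\eqref{eq:poisson}, the function $\omega(w)=w+\frac y{1-y}F_{\rho_y}(w)$ maps
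$\HH$ into $\HH$. Equation \eqref{eq:char} says that $\omega(z-yF(z))=z$. Thus
$\omega(w)-yF(\omega(w))=w$ on a non-empty open set, and so on all of $\HH$.
Taking imaginary parts gives $yK(\omega(w))<1$. Hence $(\omega(w),y)$ is a
point of $\Gamma$ with image $(w,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}, parts (1) and (2)]
Write $\Phi^{-1}(w,y)=(\zeta(w,y),y)$. For $w\in\HH$ we have
$F_{\rho_y}(w)=(1-y)F(\zeta(w,y))$ by \eqref{eq:char}, and the right side is
continuous up to the real axis. By \eqref{eq:inversion},
\begin{equation}\label{eq:density}
\rho_y(X)=\frac1\pi\arg F(\zeta(X,y))
\end{equation}
for almost every $X$. We define the limiting density at every point of $S$ by
this formula, with $\arg0=0$. Part (1) is then Proposition \ref{prop:lln} with
$y_n=s/t$. Let
\[
\cL=\{(X,y)\in S:\ \zeta(X,y)\notin\R\}.
\]
This set is open. By \eqref{eq:im}, $F(\zeta(X,y))$ lies in $\HH$ on $\cL$ and
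is real elsewhere. This is part (2).
\end{proof}

\subsection{The boundary of the liquid region}

\begin{proof}[Proof of Theorem \ref{thm:shape}, part (3)]
For $z\in\HH$, equation \eqref{eq:im} shows that $z-yF(z)$ is real exactly when
$y=1/K(z)$. So $\cL=\gamma(\HH)$, where
\[
\gamma(z)=\left(z-\frac{F(z)}{K(z)},\ \frac1{K(z)}\right).
\]
Let $x$ be real and outside $\supp\nu$. Then $\gamma$ is continuous at $x$ and
$K(x)=F'(x)$, so $\gamma(x)$ is the point \eqref{eq:curve}. It is a limit of
points of $\cL$. It is not in $\cL$, because $\zeta(\gamma(x))=x$. Hence
$\gamma(x)\in\partial\cL$.

More generally, $\zeta=x$ along the whole segment
\begin{equation}\label{eq:segment}
\{(x-yF(x),y):\ 0<y\le1/K(x)\},
\end{equation}
which ends at $\gamma(x)$. As $x$ runs through a gap or a block, these segments
without their ends sweep out an open set, since $1-yF'(x)>0$ on them. By
\eqref{eq:density} and the sign of $F$, the density there is $0$ for a gap and
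$1$ for a block. This proves the first claim.

Conversely, let $(X,y)\in S$ lie on $\partial\cL$. Then $x=\zeta(X,y)$ is real
and $K(x)\le1/y$. Moreover $(X,y)=\lim\gamma(z_j)$ with $z_j\in\HH$, and
$z_j\to x$ because $\zeta$ is continuous. If $x\notin\supp\nu$, we get
$(X,y)=\gamma(x)$. In that case $F$ is real and strictly increasing near $x$,
so by \eqref{eq:inversion} all other points near $x$ lie in gaps or blocks.
Thus $(X,y)$ is in the closure of our arcs.

To finish, we show that $K=\infty$ on $\supp\nu$ when $\alpha$ is regular. Let
$x\in\supp\nu$. By regularity $\rho$ has left and right limits $\rho_-$ and
$\rho_+$ at $x$, and it is constant near $x$ on any side where the limit is $0$
or $1$. If both limits are in $\{0,1\}$, then $x$ is isolated in $\supp\nu$. It
is then an atom, and $K(x)=\infty$. Otherwise $0<\rho_-+\rho_+<2$ and
$\rho_--\rho_+<1$. As $\eta\downarrow0$, equation \eqref{eq:poisson} gives
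$\arg F(x+i\eta)\to\frac\pi2(\rho_-+\rho_+)$, while
\[
\log|F(x+i\eta)|=\log|x+i\eta|
-\int_0^\infty\frac{(x-v)\rho(v)\,dv}{(x-v)^2+\eta^2}
=(\rho_--\rho_++o(1))\log\eta .
\]
Hence $K(x)\ge K(x+i\eta)=\im F(x+i\eta)/\eta\to\infty$.
\end{proof}

\begin{remark}
Regularity was used only in the last paragraph. For an arbitrary profile, the
proof shows that any further boundary point lies on a straight segment
\eqref{eq:segment} with $x\in\supp\nu$ and $K(x)<\infty$.
\end{remark}

\subsection{Examples}

For the square, $F(z)=z-1-1/(z-1)$. The equation $X=z-yF(z)$ becomes
\[
(1-y)(z-1)^2-(X-1)(z-1)+y=0 .
\]
It has a non-real root exactly inside the ellipse $(X-1)^2+(2y-1)^2=1$.

For the staircase, $F(x)^2=x(x-2)$ and $F'(x)=(x-1)/F(x)$. There is one block,
$(-\infty,0)$, and one gap, $(2,\infty)$. Formula \eqref{eq:curve} gives
$X-1=1/(x-1)$ and $y=F(x)/(x-1)$. The curve is the upper half of the circle
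$(X-1)^2+y^2=1$. Both curves agree with those of \cite{CKN}.

\section{Conclusion and open problems}\label{conclu}

Both proofs rest on the fact that the residues of $f_B$ measure the cost of
moving one path by one column. In Section \ref{tangent} a single residue gives
the slope of a tangent line. In Section \ref{shape} a sum over all residues
shows that $F_B/(1-y)$ is almost conserved along the same lines, taken with a
complex parameter.

Theorem \ref{thm:shape} is a statement about densities. It does not exclude
$o(n)$ stray paths or holes on a slice of a frozen region. In particular we
have not proved the picture behind the tangency assumption, in which a single
extreme path follows the arctic curve and then leaves it along a tangent. See
\cite{A} for such a result in the ice model, and \cite{DGR} for the tangency
property of directed paths. It would be interesting to know whether a version
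of \eqref{eq:gronwall} close to the real axis gives an equally short proof of
that picture for lecture hall tableaux.

\end{document}
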